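\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\qed}{\hspace*{\fill}q.e.d.\par\medskip}
\begin{document}

\begin{center}
{\bf\Large A short proof that stable minimal\\[3pt]
hypersurfaces in $\R^{n+1}$ have one end}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof, valid in all dimensions, of the theorem of Cao, Shen and Zhu that a complete oriented stable minimal hypersurface in $\R^{n+1}$ has one end. The proof applies Bochner's formula to a solution of the Poisson equation with a source in one end and a sink in another. It uses neither the Michael--Simon Sobolev inequality nor a Liouville theorem, and it does not require the ends to be shown nonparabolic.
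\end{abstract}

\section{Introduction}

The subject of this note is the topology at infinity of complete stable minimal hypersurfaces $M^n$ in $\R^{n+1}$, that is, of those whose volume does not decrease to second order under any compactly supported variation. The stable Bernstein problem asks whether such an $M$ must be a hyperplane. The answer is yes for $n=2$ by do Carmo--Peng \cite{DP}, Fischer-Colbrie--Schoen \cite{FS} and Pogorelov \cite{Po}, and for $n=3,4,5$ by Chodosh--Li \cite{CL}, Chodosh--Li--Minter--Stryker \cite{CLMS} and Mazet \cite{Ma}. In high dimensions it is no, by Bombieri--De Giorgi--Giusti \cite{BDG}.

One restriction holds in every dimension, and it is an ingredient of the three recent works just cited. It was found by Cao, Shen and Zhu \cite{CSZ}, who stated it for $n\ge3$.

\medskip
\noindent{\bf Theorem 1.} {\em Let $n\ge 2$. A complete, noncompact, oriented stable minimal hypersurface $M^n$ immersed in $\R^{n+1}$ has exactly one end.}
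\medskip

All manifolds here are connected. We do not assume that the immersion is proper or that the number of ends is finite.

The proof in \cite{CSZ} has three parts. First, the ends have infinite volume. Second, by the Sobolev inequality of Michael and Simon \cite{MS}, two ends give rise to a nonconstant harmonic function of finite energy. Third, the Liouville theorem of Schoen and Yau \cite{SY} forbids such a function. The later proofs known to us that cover all dimensions keep this plan; see \cite[Proposition 5.1]{C2}, and \cite[Section 3]{LLX} for a very short version, written for capillary hypersurfaces, in which the harmonic function comes from the Lax--Milgram theorem. One could trade the Sobolev inequality for Carron's Hardy inequality \cite{C1}, but in any form the plan has to establish that the ends are nonparabolic. A different route is through the spectral splitting theorem \cite{APX,CMMR,HW}, which applies only when $n\le5$.

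Our proof does without the second part. We spread a unit source over a large region of one end and a unit sink over a large region of another. The resulting density $h$ has arbitrarily small $L^2$ norm. We then solve $-\Delta u=h$. The field $\nabla u$ must carry a unit flux through the fixed compact set separating the two ends. On the other hand, Bochner's formula and stability bound $\nabla u$ on that set by a fixed multiple of $\|h\|_{L^2}$. These two facts are incompatible. Apart from the Riesz representation theorem and interior elliptic regularity, the only analytic tool is the Poincar\'e inequality on a compact domain, with no control on its constant.

The individual ingredients are not new. Lemma 1 below is the volume lemma of \cite{CSZ}, who follow an argument of Yau; we include a short proof. Testing stability with the length of a $1$-form and comparing with Bochner's formula is the idea of Schoen and Yau \cite{SY}; see also \cite{Pa}. The last step of Lemma 2 is familiar from criticality theory \cite[Section 2]{CMMR}. Dualizing Bochner's formula by means of a Poisson equation is H\"ormander's $L^2$ method \cite{H}, a standard way to prove inequalities of Poincar\'e type \cite{KM}. Our contribution is to count ends by this duality, in place of harmonic functions.

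Since nonparabolicity of the ends plays no role, the same argument gives an intrinsic statement.

\medskip
\noindent{\bf Theorem 2.} {\em Let $M^n$ be a complete Riemannian manifold, let $V\ge0$ be a continuous function that is not identically zero, and let $0\le\beta<1$. Suppose that $\Ric\ge-\beta Vg$ and that $\int_M V\phi^2\le\int_M|\nabla\phi|^2$ for all $\phi\in C_c^\infty(M)$. Then for every compact set $K$, at most one component of $M\setminus K$ has infinite volume.}
\medskip

Under hypotheses of this kind, harmonic functions control the number of nonparabolic ends; see Li--Wang \cite{LW}. Theorem 2 also counts parabolic ends of infinite volume. For $\beta<4/(n-1)$ it follows from \cite{APX,CMMR}; we have not found the remaining range in the literature.

\section{The Proof}

We begin with notation and four standard facts. Let $x:M\to\R^{n+1}$ be a complete oriented minimal immersion with second fundamental form $A$. Distances and balls are intrinsic, and an integral or $L^2$ norm with no domain indicated is taken over $M$. A noncompact $M$ has at least one end, and it has more than one exactly when $M\setminus K$ has two unbounded components for some compact set $K$.

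Stability means that
\begin{equation}\label{stab}
\int|A|^2\phi^2\le\int|\nabla\phi|^2
\end{equation}
for all compactly supported Lipschitz functions $\phi$.

The principal curvatures sum to zero, so each of them satisfies $\lambda^2\le(n-1)(|A|^2-\lambda^2)$ by the Cauchy--Schwarz inequality. The Gauss equation therefore gives
\begin{equation}\label{ric}
\Ric(X,X)=-|AX|^2\ge-\frac{n-1}{n}\,|A|^2|X|^2 .
\end{equation}

For a smooth compactly supported $1$-form $\omega$, the integrated Bochner formula reads
\begin{equation}\label{boch}
\int\big(|d\omega|^2+|\delta\omega|^2\big)=\int\big(|\nabla\omega|^2+\Ric(\omega,\omega)\big),
\end{equation}
where $\delta=-\operatorname{div}$.

Finally, by a {\em domain} we mean a compact connected region $D\subset M$ with smooth boundary. Every compact set lies in the interior of a domain. If $v\in H^1(D)$ has mean value $\bar v$ on $D$, the Poincar\'e inequality says that
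\begin{equation}\label{poin}
\|v-\bar v\|_{L^2(D)}\le C_D\|\nabla v\|_{L^2(D)} .
\end{equation}

\medskip
\noindent{\bf Lemma 1.} {\em If $K\subset M$ is compact, every unbounded component of $M\setminus K$ has infinite volume.}
\medskip

{\bf Proof}: Fix $p\in M$, translate so that $x(p)=0$, and let $r$ be the distance from $p$. Then $|x|\le r$, and by minimality the tangential part of $x$ has divergence $n$. Hence, for compactly supported Lipschitz $\phi$,
\[
n\int\phi=-\int\langle x,\nabla\phi\rangle\le\int r|\nabla\phi| .
\]
Take $\phi=\big(\max(r,\epsilon)^{-n}-R^{-n}\big)_+$ with $0<\epsilon<R$. The right side is at most $n\int_{\{\epsilon\le r<R\}}r^{-n}$. The same term occurs on the left, and cancelling it leaves
\[
\epsilon^{-n}\vol B_\epsilon(p)\le R^{-n}\vol B_R(p).
\]
Letting $\epsilon\to0$, we see that every ball of radius $R$ has at least the volume of a Euclidean $n$-ball of radius $R$. An unbounded component of $M\setminus K$ contains balls of every radius.
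\qed

\noindent{\bf Lemma 2.} {\em Suppose that $M$ is stable and $A\not\equiv0$. For each compact set $L\subset M$ there is a constant $C_L$ such that}
\[
\int_L|\omega|^2\le C_L\int\big(|d\omega|^2+|\delta\omega|^2\big)
\]
{\em for all smooth compactly supported $1$-forms $\omega$.}
\medskip

{\bf Proof}: Put $\phi=|\omega|$, so that $|\nabla\phi|\le|\nabla\omega|$ almost everywhere. By (\ref{boch}), (\ref{ric}) and (\ref{stab}),
\begin{equation}\label{gain}
\int\big(|d\omega|^2+|\delta\omega|^2\big)
\ge\int|\nabla\phi|^2-\frac{n-1}{n}\int|A|^2\phi^2
\ge\frac1n\int|\nabla\phi|^2 .
\end{equation}
Fix a domain $D\supset L$ with $\|A\|_{L^2(D)}>0$, and let $\bar\phi$ be the mean of $\phi$ on $D$. By (\ref{stab}) and (\ref{poin}),
\[
\bar\phi\,\|A\|_{L^2(D)}\le\|\phi A\|_{L^2(D)}+\|(\phi-\bar\phi)A\|_{L^2(D)}
\le\big(1+C_D\max_D|A|\big)\|\nabla\phi\|_{L^2}.
\]
Thus both $\bar\phi$ and $\|\phi-\bar\phi\|_{L^2(D)}$ are bounded by fixed multiples of $\|\nabla\phi\|_{L^2}$. So is $\|\phi\|_{L^2(D)}$, and (\ref{gain}) gives the lemma.
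\qed

\noindent{\bf Lemma 3.} {\em If $h\in C_c^\infty(M)$ and $\int h=0$, there is a smooth function $u$ with $-\Delta u=h$ and $du\in L^2$ such that}
\begin{equation}\label{weak}
\int\langle du,dv\rangle=\int hv\qquad\mbox{\em for all } v\in H^1_{\rm loc}(M)\mbox{ \em with } dv\in L^2 .
\end{equation}

{\bf Proof}: Taken modulo constants, the functions $v$ in (\ref{weak}) form a Hilbert space with norm $\|dv\|_{L^2}$. Indeed, a Cauchy sequence normalized to have mean zero on one fixed domain converges in $H^1$ on every larger domain, by (\ref{poin}). Since $\int h=0$, the functional $v\mapsto\int hv$ is well defined on this space, and it is bounded by (\ref{poin}) on a domain containing $\supp h$. The Riesz representation theorem gives $u$ satisfying (\ref{weak}). In particular $-\Delta u=h$ weakly, so $u$ is smooth.
\qed

{\bf Proof of Theorem 1}: If $A\equiv0$, completeness makes $M$ a hyperplane, which has one end. Assume then that $A\not\equiv0$, and suppose that $M\setminus K$ has two unbounded components $E_1,E_2$ for some compact $K$. By Lemma 1 both have infinite volume.

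Choose $\chi\in C_c^\infty(M)$ equal to $1$ near $K$, and let $L=\supp\chi$. Define $f=1-\chi$ on $E_1$ and $f=0$ elsewhere. Then $f$ is smooth and $df$ is supported in $L$. Both $f$ and $L$ stay fixed from now on.

Let $T>0$. For $i=1,2$ the open set $E_i\setminus L$ has infinite volume, so there is $\psi_i\in C_c^\infty(E_i\setminus L)$ with $0\le\psi_i\le1$ and $\int\psi_i=T$. The function $h=(\psi_1-\psi_2)/T$ satisfies
\[
\int h=0,\qquad\int hf=1,\qquad\int h^2\le\frac2T .
\]
Let $u$ be given by Lemma 3. Taking $v=f$ in (\ref{weak}), we get
\begin{equation}\label{flux}
1=\Big(\int\langle du,df\rangle\Big)^2\le\|df\|_{L^2}^2\int_L|du|^2 .
\end{equation}

Since $M$ is complete, there are functions $\eta\in C_c^\infty(M)$ equal to $1$ near $L\cup\supp h$ with $\sup|d\eta|$ as small as we please. For $\omega=\eta\,du$ we have $d\omega=d\eta\wedge du$ and $\delta\omega=h-\langle d\eta,du\rangle$. As $h$ and $d\eta$ have disjoint supports,
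\[
|d\omega|^2+|\delta\omega|^2=h^2+|d\eta|^2|du|^2 .
\]
Apply Lemma 2 to $\omega$ and let $\sup|d\eta|\to0$. Because $du\in L^2$, this yields
\[
\int_L|du|^2\le C_L\int h^2\le\frac{2C_L}{T},
\]
which contradicts (\ref{flux}) when $T$ is large.
\qed

{\bf Proof of Theorem 2}: The proof of Lemma 2 applies with $\sqrt V$ in place of $|A|$, with $\beta$ in place of $(n-1)/n$, and with $1-\beta$ in place of $1/n$. Lemma 3 holds on any connected Riemannian manifold. If two components of $M\setminus K$ had infinite volume, the last three paragraphs of the preceding proof would give the same contradiction.
\qed

\end{document}
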